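\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cs}{\operatorname{cs}}

\title{Contact surgery numbers exceeding the surgery number by two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a lower bound for contact surgery numbers that applies to links with any number of components. Let $M$ be the $0$-surgery on an $n$-component slice link, and let $\xi$ be a contact structure on $M$ with zero Euler class. If $d_3(\xi)-\frac n2$ is an odd integer greater than $1$, then every rational contact surgery description of $(M,\xi)$ has at least $n+2$ components. Hence the upper bound of Etnyre, Kegel and Onaran for overtwisted contact structures is attained for every surgery number, and an excess of at least two also occurs for tight contact structures. We further show that every closed oriented $3$-manifold carries infinitely many contact structures that do not arise by contact surgery on a knot.
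\end{abstract}

\section{Introduction}

The \emph{surgery number} $s(M)$ of a closed, connected, oriented $3$-manifold $M$ is the least number of components of a link in $S^3$ on which Dehn surgery yields $M$. If only integral slopes are allowed, we write $s_\Z(M)$. Both numbers were studied by Auckly \cite{Au}. In \cite{DLM}, Daemi, Liu and Miller Eismeier proved that $s$ is unbounded on homology spheres. In \cite{GK}, Golla and Kegel found lens spaces with $s_\Z=3$.

By a theorem of Ding and Geiges \cite{DG}, every closed contact $3$-manifold $(M,\xi)$ arises by contact surgery on a Legendrian link in $(S^3,\xi_{st})$. The \emph{contact surgery number} $\cs(M,\xi)$ is the least number of components of such a link. Here any non-zero rational contact coefficients and any tight contact structures on the surgery tori are allowed. Restricting the coefficients to integers, or to $\pm1$, gives the numbers $\cs_\Z$ and $\cs_{\pm1}$. Thus $s\le\cs\le\cs_\Z\le\cs_{\pm1}$.

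In \cite{EKO}, Etnyre, Kegel and Onaran introduced these invariants and proved that
\begin{equation}\label{eq:EKO}
\cs_{\pm1}(M,\xi)\le s_\Z(M)+3,\qquad\text{and}\qquad \cs_{\pm1}(M,\xi)\le s_\Z(M)+2\ \text{ if $\xi$ is overtwisted.}
\end{equation}
They also showed that $S^3$ has contact structures with $\cs=2$. The sharpness of their upper bounds on other manifolds was left open; see the introduction of \cite{CK}.

The contact structures with $\cs=1$ have been classified on $S^1\times S^2$, the Poincar\'e sphere and $\Sigma(2,3,7)$ in \cite{EKO}, on $\pm\Sigma(2,3,11)$ and $L(4m+3,4)$ in \cite{CK}, and on $\mathbb{RP}^3$ in \cite{KY}. For $T^3$, see \cite{EKO,DY}. In \cite{CK}, Chatterjee and Kegel also showed that the tight contact structure on $\Sigma(2,3,11)$ has $\cs=s+1$. These classifications start from a list of all knots with the given surgery, and no such list is available for links. As far as we know, no contact manifold with $\cs\ge s+2$ has been found except on $S^3$.

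In \cite{LZ}, Li and Zhang compared contact surgeries on two Legendrian knots, one of which is unknown. They wrote the $d_3$-invariant as a quadratic expression in the rotation number plus a term fixed by the signature. They then showed that the resulting arithmetic conditions conflict with conditions coming from Heegaard Floer homology. We apply this idea to an unknown surgery link. Throughout, we normalize $d_3(S^3,\xi_{st})=0$, so that $d_3$ is additive under connected sum. A link is \emph{slice} if its components bound disjoint smooth disks in $B^4$.

\begin{theorem}\label{Thm:main}
Let $M$ be the $0$-surgery on an $n$-component slice link, and let $\xi$ be a contact structure on $M$ with zero Euler class. If $d_3(\xi)-\frac n2$ is an odd integer greater than $1$, then $\cs(M,\xi)\ge n+2$.
\end{theorem}

Such a manifold has $H_1(M)=\Z^n$, so $s(M)=s_\Z(M)=n$. Hence the second inequality in \eqref{eq:EKO} cannot be improved for any value of the surgery number, even if rational coefficients are allowed.

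\begin{corollary}\label{Cor:ot}
The $0$-surgery on any $n$-component slice link carries infinitely many pairwise non-contactomorphic overtwisted contact structures with $\cs=\cs_\Z=\cs_{\pm1}=n+2$.
\end{corollary}

The excess is not caused by overtwistedness.

\begin{corollary}\label{Cor:tight}
For every $n\ge1$ there is a tight contact manifold $(M,\xi)$ with $s(M)=n$ and $\cs(M,\xi)\ge n+2$.
\end{corollary}

For the unlink, the criterion of Theorem~\ref{Thm:main} is exact.

\begin{corollary}\label{Cor:S1S2}
Let $\xi$ be an overtwisted contact structure on $\#^nS^1\times S^2$, where $n\ge1$. If $\xi$ has zero Euler class and $d_3(\xi)-\frac n2$ is an odd integer greater than $1$, then its contact surgery number is $n+2$. Otherwise its contact surgery number is at most $n+1$.
\end{corollary}

The papers \cite{EKO,CK,KY} deduce from their classifications that each of their manifolds has infinitely many contact structures with $\cs\ge2$. Our method proves this for all manifolds. We write $d(M,\mathfrak s)$ for the Heegaard Floer correction term and $\mathfrak s_\xi$ for the $\mathrm{Spin}^c$ structure of $\xi$.

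\begin{theorem}\label{Thm:every}
Every closed oriented $3$-manifold $M$ carries infinitely many pairwise non-contactomorphic contact structures with $\cs\ge2$. If $M$ is a rational homology sphere, then $\cs(M,\xi)\ge2$ whenever $\xi$ is not Stein fillable and $d_3(\xi)-d(M,\mathfrak s_\xi)$ is an odd integer greater than $1$.
\end{theorem}

For integral coefficients, an argument with binary quadratic forms gives an excess of two on rational homology spheres. Let $\xi_j$ be the overtwisted contact structure on $S^3$ with $d_3=j$.

\begin{theorem}\label{Thm:integral}
Let $(M,\xi)$ be a contact rational homology sphere such that $|H_1(M)|$ is not a perfect square. Then the integers $j$ with $\cs_\Z(M,\xi\#\xi_j)\le2$ have density zero in $\Z$.
\end{theorem}

\begin{example}
Let $R$ be the knot $8_9$ and let $R_{2,1}$ be its $(2,1)$-cable. The $0$-surgery on $R\#R\#(-R_{2,1})$ carries a tight contact structure with $d_3=\frac72$. It cannot be obtained by contact surgery on any Legendrian knot or two-component Legendrian link.
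\end{example}

\begin{example}
Let $M$ be the $p$-surgery on a knot, where $|p|$ is not a perfect square; for instance, $M=\mathbb{RP}^3$. By Theorem~\ref{Thm:integral} and \eqref{eq:EKO}, in each $\mathrm{Spin}^c$ structure the overtwisted contact structures with $\cs_\Z=\cs_{\pm1}=3$ have density one.
\end{example}

We do not address whether the first inequality in \eqref{eq:EKO} is sharp. In particular, for the examples in Corollary~\ref{Cor:tight} we only obtain $n+2\le\cs\le n+3$.

\section{Preliminaries}

\subsection{Topological surgery}
The \emph{linking matrix} $Q$ of a Dehn surgery on an oriented link has the linking numbers off the diagonal and the rational slopes on the diagonal. Its nullity is the first Betti number of the surgered manifold. We denote the number of its positive eigenvalues by $b^+(Q)$. A \emph{$2$-handlebody} is a $4$-manifold obtained by attaching $2$-handles to $B^4$. We recall four results.

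\begin{theorem}\label{Thm:Don}\cite{Do}
If the intersection form of a closed oriented smooth $4$-manifold is definite, then it is diagonalizable over $\Z$.
\end{theorem}

\begin{theorem}\label{Thm:d}\cite[Theorems 1.2 and 9.6]{OSd}
Let $X$ be a $2$-handlebody whose boundary $M$ is a rational homology sphere. Let $\mathfrak t$ be a $\mathrm{Spin}^c$ structure on $X$, and put $c=c_1(\mathfrak t)$. Then
$$d(M,\mathfrak t|_M)-\frac{c^2-\sigma(X)}4$$
is an even integer. It is non-negative if $X$ is negative definite.
\end{theorem}

\begin{theorem}\label{Thm:tau}\cite[Theorem 1.1]{OStau}
Let $W$ be a compact oriented smooth $4$-manifold with $\partial W=S^3$ and $b_1(W)=b^+(W)=0$. If a knot $K\subset S^3$ bounds a smooth disk $D\subset W$, then $2\tau(K)+[D]^2\le0$.
\end{theorem}

\begin{theorem}\label{Thm:Pl}\cite{Pl}
Every Legendrian representative $L$ of a knot $K$ in $(S^3,\xi_{st})$ satisfies $tb(L)\le2\tau(K)-1$.
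\end{theorem}

We apply these to the manifolds of Theorem~\ref{Thm:main}.

\begin{lemma}\label{Lem:close}
Let $M$ be the $0$-surgery on a slice link, and let $X$ be a $2$-handlebody with $\partial X=M$. Then $X$ embeds in a closed oriented smooth $4$-manifold $Z$ with $H_1(Z)=0$, such that $H_2(Z)$ is the quotient of $H_2(X)$ by the radical of its intersection form.
\end{lemma}

\begin{proof}
Let $V$ be the exterior of the slice disks. Then $\partial V=M$, $H_2(V)=0$, and $H_1(M)\to H_1(V)$ is an isomorphism. Put $Z=X\cup_M(-V)$. The Mayer--Vietoris sequence gives $H_1(Z)=0$ and $H_2(Z)=H_2(X)/\operatorname{im}H_2(M)$. The image of $H_2(M)$ is the radical.
\end{proof}

\begin{proposition}\label{Prop:positive}
Let $M$ be the $0$-surgery on a slice link. Suppose that $M$ is also the Dehn surgery on a link $K_1\sqcup\dots\sqcup K_m$ with slopes $r_1,\dots,r_m$, and that its linking matrix $Q$ is positive semi-definite. Then $r_i>tb(L_i)$ for every Legendrian representative $L_i$ of $K_i$.
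\end{proposition}

\begin{proof}
As in \cite{DLM}, expand each slope as a continued fraction
$$r_i=[b_1,\dots,b_l]:=b_1-\cfrac1{b_2-\cfrac1{\ddots-\cfrac1{b_l}}},\qquad b_1=\lceil r_i\rceil,\quad b_2,\dots,b_l\ge2.$$
Give $K_i$ the framing $b_1$, and attach to it a chain of meridional unknots with framings $b_2,\dots,b_l$. This defines a $2$-handlebody $X$ with $\partial X=M$. The chains span a positive definite subspace of $H_2(X;\Q)$, whose orthogonal complement has matrix $Q$. So the closed manifold $Z$ of Lemma~\ref{Lem:close} has $b^-(Z)=0$.

Remove the $0$-handle of $X$ from $Z$ and reverse the orientation. We obtain a manifold $W$ with $\partial W=S^3$ and $b_1(W)=b^+(W)=0$. The core of the handle attached along $K_i$ is a disk $D\subset W$ with boundary $K_i$ and $[D]^2=-\lceil r_i\rceil$. By Theorems~\ref{Thm:tau} and~\ref{Thm:Pl},
$$\lceil r_i\rceil\ge2\tau(K_i)\ge tb(L_i)+1.$$
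Hence $r_i>tb(L_i)$.
\end{proof}

\subsection{Contact surgery}
Contact $x$-surgery on a Legendrian knot $L$ has smooth slope $tb(L)+x$. We use two cases of the algorithm of Ding, Geiges and Stipsicz \cite{DGS}.

(1) If $x<0$, write $x=[a_1+1,a_2,\dots,a_l]$ with all $a_i\le-2$. The surgery is equivalent to contact $(-1)$-surgery on $l$ knots. The first is $L$ stabilized $|a_1+2|$ times. For $i\ge2$, the $i$-th is a push-off of the previous one stabilized $|a_i+2|$ times.

(2) If $x>1$, the surgery is equivalent to contact $(+1)$-surgery on $L$ together with contact $\frac{x}{1-x}$-surgery on a push-off of $L$. The latter is expanded by (1).

The signs of the stabilizations record the tight contact structure on the surgery torus.

\begin{theorem}\label{Thm:d3}\cite{DGS,DK}
Let $(M,\xi)$ be given by a contact $(\pm1)$-surgery diagram in which $k$ components have coefficient $+1$. Let $X$ be the associated $2$-handlebody. Then $\mathfrak s_\xi$ extends to a $\mathrm{Spin}^c$ structure on $X$ whose first Chern class $c$ evaluates on each handle as the rotation number. If the Euler class of $\xi$ is torsion, then
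$$d_3(\xi)=\tfrac14\left(c^2-3\sigma(X)-2b_2(X)\right)+k.$$
\end{theorem}

We also use the following facts from \cite[Section 4]{Go}. The number $4d_3-2$ does not depend on the coorientation of a plane field, and it changes sign when the orientation of $M$ is reversed. Connected sum with plane fields on $S^3$ defines a transitive $\Z$-action on the homotopy classes of plane fields in a given $\mathrm{Spin}^c$ structure. Its stabilizer is generated by the divisibility of the Euler class, taken to be $0$ for a torsion class. By \cite{El}, each homotopy class contains exactly one overtwisted contact structure up to isotopy.

The next lemma expresses $d_3$ in terms of the original link, however long the continued fractions are.

\begin{lemma}\label{Lem:normal}
Let $(M,\xi)$ be obtained by contact surgery on a Legendrian link with linking matrix $Q$, and suppose that exactly $k$ of the contact coefficients are positive. Then there are a $2$-handlebody $X$ with $\partial X=M$, and an extension of $\mathfrak s_\xi$ to $X$ with first Chern class $c$, with the following properties.
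\begin{enumerate}
\item Over $\Q$, the intersection form of $X$ is the direct sum of $Q$ and a negative definite form.
\item If the Euler class of $\xi$ is torsion, then
\begin{equation}\label{eq:d3}
d_3(\xi)=\frac{c^2-\sigma(X)}4-b^+(Q)-\frac{b_1(M)}2+k.
\end{equation}
\item If all coefficients are integers, then the intersection form of $X$ is $Q\oplus\langle-1\rangle^N$ over $\Z$, and $c$ takes the values $\pm1$ on the generators of $\langle-1\rangle^N$. On the basis vector of $Q$ that belongs to a component $L$ with coefficient $j\ge1$, the class $c$ takes the value $rot(L)\pm(j-1)$. Both signs occur for suitable surgery tori.
\end{enumerate}
\end{lemma}

\begin{proof}
We first remove the coefficients in $(0,1)$ by a well-known stabilization argument; compare \cite{LS,Con}. Suppose that $L$ has coefficient $x\in(0,1)$, and put $t=tb(L)$. Moving from the boundary of the surgery torus towards its core, the slopes of convex tori decrease from $t$, pass through $\infty$, and approach $t+x$ \cite{Hon}. So the surgery torus contains a basic slice with slopes $t-1$ and $t$ adjacent to its boundary. Each of the two such basic slices is the region between standard neighborhoods of $L$ and of a stabilization of $L$. Hence the given surgery is a contact $(x+1)$-surgery on a stabilization of $L$. This replacement changes neither $Q$ nor $k$.

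Now apply the algorithm. The resulting diagram has exactly $k$ coefficients $+1$. Let $X$ and $c$ be as in Theorem~\ref{Thm:d3}.

Fix an original component, with Thurston--Bennequin invariant $t$ and coefficient $x$. Let $e_0,e_1,\dots$ be the classes of the handles that replace it, in order, and put $f_i=e_i-e_{i-1}$. Each $f_i$ is orthogonal to all handles coming from other components. The sequence $e_0,f_1,f_2,\dots$ is a chain: consecutive terms have product $\pm1$, and all other pairs are orthogonal. The squares of its terms are
\begin{align*}
&t+a_1+1,\ a_2,\ \dots,\ a_l &&\text{if } x=[a_1+1,a_2,\dots,a_l]<0,\\
&t+1,\ a_1+2,\ a_2,\ \dots,\ a_l &&\text{if } x>1 \text{ and } \tfrac{x}{1-x}=[a_1+1,a_2,\dots,a_l].
\end{align*}
If $x=1$, there is only the term $e_0$, of square $t+1$. If $x>1$, then $\frac{x}{1-x}<-1$, so $a_1+2\le-1$. Thus the $f_i$ span a negative definite subspace in all cases.

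The square of the projection of $e_0$ to the orthogonal complement of this subspace is the continued fraction of the displayed sequence. In both cases it equals $t+x$. The projections belonging to two different components pair to their linking number. This proves (1).

By (1), $b^+(X)=b^+(Q)$. Since $\sigma(X)+b_2(X)=2b^+(X)+b_1(M)$, Theorem~\ref{Thm:d3} gives (2).

For (3), a negative integer or the coefficient $+1$ gives a single handle. A coefficient $j\ge2$ gives a handle $e_0$ of square $t+1$, and $j-1$ parallel copies $e_1,\dots,e_{j-1}$ of a once stabilized push-off. These satisfy $e_i^2=t-2$, $e_0\cdot e_i=t$, and $e_i\cdot e_{i'}=t-1$ for distinct $i,i'\ge1$. The classes $g_i=e_0-e_i$ are therefore pairwise orthogonal and have square $-1$. The class $c$ takes the same value $\pm1$ on all of them, with sign determined by the stabilization. Finally, $e_0+g_1+\dots+g_{j-1}$ is orthogonal to every $g_i$ and has square $t+j$. This proves (3).
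\end{proof}

\section{Lower bounds for contact surgery numbers}

We begin with the main theorem.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take any contact surgery description of $(M,\xi)$. Let $m$ be its number of components, and let $Q$, $k$, $X$ and $c$ be as in Lemma~\ref{Lem:normal}. Let $Z\supset X$ be the closed manifold of Lemma~\ref{Lem:close}.

The class $c$ restricts to zero on $M$, so it vanishes on the radical of $H_2(X)$. It therefore descends to a characteristic element for the unimodular form of $Z$, with the same square. Moreover $\sigma(Z)=\sigma(X)$. By \eqref{eq:d3},
\begin{equation}\label{eq:delta}
d_3(\xi)-\frac n2=\frac{c^2-\sigma(Z)}4-b^+(Q)+k-n.
\end{equation}
The first term on the right is an even integer, because the square of a characteristic element of a unimodular form is congruent to the signature modulo $8$.

Suppose now that $m\le n+1$. Since $Q$ has nullity $n$, its rank is at most one. There are two cases.

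\textbf{Case 1}, $b^+(Q)=0$. Then $b^+(Z)=0$, so the form of $Z$ is diagonal by Theorem~\ref{Thm:Don}. All coordinates of $c$ in a diagonal basis are odd, so $c^2\le\sigma(Z)$. Now \eqref{eq:delta} gives
$$d_3(\xi)-\tfrac n2\le k-n\le m-n\le1.$$

\textbf{Case 2}, $b^+(Q)=1$. Then $m=n+1$ and $Q$ is positive semi-definite. By Proposition~\ref{Prop:positive}, the slope on each component is greater than its Thurston--Bennequin invariant. So all contact coefficients are positive, and $k=n+1$. Now \eqref{eq:delta} gives
$$d_3(\xi)-\tfrac n2=\tfrac14\left(c^2-\sigma(Z)\right)\in2\Z.$$

In neither case is $d_3(\xi)-\frac n2$ an odd integer greater than $1$. Hence $m\ge n+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:ot}]
The manifold is parallelizable, so it has a contact structure $\xi$ with zero Euler class. By \eqref{eq:delta}, $d_3(\xi)-\frac n2$ is an integer. So Theorem~\ref{Thm:main} applies to $\xi\#\xi_j$ for infinitely many $j$, and these structures are distinguished by $d_3$. The upper bound is \eqref{eq:EKO}.
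\end{proof}

\subsection{Tight examples}
For a fibered knot $K\subset S^3$, let $\xi_K$ be the contact structure supported by its open book, and put $h(K)=d_3(\xi_K)$. We write $-K$ for the reversed mirror image of $K$. The contact structure constructed below is a binding sum; see \cite{We}.

\begin{lemma}\label{Lem:sum}
Let $J$ and $J'$ be concordant fibered knots of the same genus $g\ge1$. Then the $0$-surgery on $J\#(-J')$ carries a tight contact structure with zero Euler class and
$$d_3=\tfrac12+h(J)-h(J').$$
\end{lemma}

\begin{proof}
For a fibered knot $K$, take the Thurston--Winkelnkemper contact form \cite{TW}. A tubular neighborhood of $K$ has coordinates $(\theta,r,\varphi)$, where $\theta$ runs along $K$ and $\varphi$ is the fibration. There the form is $p_1(r)\,d\theta+p_2(r)\,d\varphi$, and it equals $d\theta+r^2d\varphi$ for small $r$. In this neighborhood the Reeb flow is linear on each torus $r=\text{const}$. Outside it, the Reeb flow is positively transverse to the pages.

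Replace $K$ by its normal circle bundle and use the coordinate $u=r^2$. We obtain a contact form on the exterior $E(K)$ which equals $d\theta+u\,d\varphi$ near the boundary $u=0$. Do the same for $-E(J')$, regarded as the exterior of the mirror of $J'$ with fibration $-\varphi$. The map $(\theta,u,\varphi)\mapsto(\theta,-u,-\varphi)$ preserves $d\theta+u\,d\varphi$. So the two forms glue to a contact form on
$$M(K)=E(K)\cup-E(J'),$$
where meridians and longitudes are matched. This manifold is the $0$-surgery on $K\#(-J')$. Let $\eta_K$ be the resulting contact structure. We only use $K=J$ and $K=J'$. We call the union of the two modified tubular neighborhoods the \emph{neck}.

\textbf{Step 1}, $\eta_K$ is tight and has zero Euler class. A closed Reeb orbit in the neck is an essential curve on a torus parallel to $\partial E(K)$. This torus is incompressible because both knots are non-trivial. A closed orbit outside the neck has non-zero degree under $\varphi\colon M(K)\to S^1$. So there is no contractible Reeb orbit, and $\eta_K$ is tight by \cite{Hof}.

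The group $H_2(M(K))\cong\Z$ is generated by the difference of two pages, one from each side. Relative to the section $\partial_u$, the Euler number of $\eta_K$ on either page is $1-2g$. Since $H^2(M(K))\cong\Z$, the Euler class vanishes.

\textbf{Step 2}, $d_3(\eta_{J'})=\frac12$. The manifold $M(J')$ is the double of $E(J')$. Let $\rho$ be the reflection that exchanges the two halves. Outside the neck, a linear homotopy takes the contact form to $d\varphi$ on one half and to $-d\varphi$ on the other. It passes through forms that are positive on the Reeb field.

On the neck $T^2\times[-1,1]$ we keep the forms $T^2$-invariant. Such a form is a path in $\mathbb R^3\setminus\{0\}$, and this space is simply connected. So we may deform the form on the neck to $b(u)\,d\varphi+a(u)\,du$, with $b$ odd and $a$ even. The resulting nowhere vanishing form $\omega$ satisfies $\rho^*\omega=-\omega$. Thus an orientation-reversing diffeomorphism preserves $\ker\omega$, and $4d_3(\eta_{J'})-2=0$.

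\textbf{Step 3}, comparison of $J$ and $J'$. Let $C\subset S^3\times[0,1]$ be the exterior of a concordance from $J'$ to $J$. We choose the removed neighborhood so that it ends in the standard regions $r\le\varepsilon$. The contact structures at the two ends, and the standard model along the side, define an almost complex structure along $\partial C$.

The first obstruction to extending it over $C$ lies in $H^3(C,\partial C;\Z)\cong H_1(C)\cong\Z$. Twice this obstruction is the coboundary of $c_1\in H^2(\partial C)\cong\Z$. As in Step 1, $c_1$ evaluates on a generator of $H_2(\partial C)$ as $(1-2g)-(1-2g)=0$. So the almost complex structure extends over the complement of a point. Hence it extends over all of $C$ after we replace the plane field at the end $E(J)$ by its connected sum with a suitable plane field $\zeta$ on $S^3$.

We now glue products to the side of $C$ in two ways. Using the standard solid torus, we get an almost complex cobordism from $(S^3,\xi_{J'})$ to $(S^3,\xi_J\#\zeta)$. Using the rest of $M(J')$, we get one from $(M(J'),\eta_{J'})$ to $(M(J),\eta_J\#\zeta)$. Both are homology cobordisms with $c_1=0$, so each has the same $d_3$-invariant at its two ends. Therefore
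$$h(J')=h(J)+d_3(\zeta),\qquad \tfrac12=d_3(\eta_J)+d_3(\zeta).$$
Subtracting gives $d_3(\eta_J)=\frac12+h(J)-h(J')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:tight}]
Let $R=8_9$. This is the two-bridge ribbon knot with fraction $\frac{25}{18}=[2,2,2,-2,-2,-2]$. It is fibered of genus three, and its fiber is a plumbing of three positive and three negative Hopf bands. Plumbing corresponds to connected sum of the supported contact structures \cite{To}. The positive Hopf band supports $\xi_{st}$ and the negative one supports $\xi_1$. So $h(R)=3$.

Put $J=R\#R$ and $J'=R_{2,1}$. Both knots are slice and fibered of genus six. We have $h(J)=6$. A cable of a fibered knot with both parameters positive supports the same contact structure as the knot \cite{He}, so $h(J')=3$. By Lemma~\ref{Lem:sum}, the $0$-surgery on the slice knot $J\#(-J')$ carries a tight contact structure with zero Euler class and $d_3=\frac72$.

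Take the connected sum with $n-1$ copies of the tight $S^1\times S^2$, each of which has $d_3=\frac12$. The result is tight by \cite{Col}. It is the $0$-surgery on an $n$-component slice link, its Euler class is zero, and $d_3=3+\frac n2$. Now apply Theorem~\ref{Thm:main}.
\end{proof}

\subsection{Connected sums of $S^1\times S^2$}
Part (1) of the next lemma is contained in the results of \cite{EKO} on $S^3$. We include the computation because part (2) uses it.

\begin{lemma}\label{Lem:build}
Let $m\ge1$ be an integer.
\begin{enumerate}
\item The contact structures $\xi_{3-2m}$ and $\xi_{2m}$ on $S^3$ arise by contact surgery on a knot.
\item The overtwisted contact structure on $S^1\times S^2$ with zero Euler class and $d_3=\frac12-2(m-1)$ arises by contact surgery on a two-component link.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be the Legendrian unknot with $tb=-2$ and $rot=1$. We take all stabilizations in the algorithm to be negative.

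Contact $(2-\frac1m)$-surgery on $U$ has slope $-\frac1m$. It gives a handle $e_0$ along $U$, and handles $e_1,\dots,e_{m-1}$ along parallel copies of a twice stabilized push-off. The classes $e_0$ and $e_i-2e_0$ form an orthogonal basis of vectors of square $-1$. The class $c$ takes the value $1$ on $e_0$ and $-3$ on the others. So $\frac14(c^2-\sigma)=-2(m-1)$, and \eqref{eq:d3} gives $d_3=3-2m$.

Contact $(2+\frac1m)$-surgery on $U$ has slope $\frac1m$. It gives handles $e_0,e_1,e_2$ with rotation numbers $1$, $0$, $1-m$. In the basis $e_0$, $e_1-2e_0$, $e_2-e_1$, the intersection form and $c$ are
$$\langle-1\rangle\oplus\begin{pmatrix}0&1\\1&-m-1\end{pmatrix},\qquad c=(1,-2,1-m).$$
So $c^2=8m-1$ and $\sigma=-1$, and \eqref{eq:d3} gives $d_3=2m$. In both cases $d_3\ne0$, so the contact structure on $S^3$ is overtwisted.

(2) Let $O$ be a Legendrian unknot with $tb=-m$. Let $L$ be its Legendrian Whitehead double, lying in a thin neighborhood of $O$. Then $tb(L)=1$ and $rot(L)=0$, and $L$ is smoothly the $(-m)$-twisted double of the unknot. Let $U_0$ be a Legendrian meridian of $O$ with $tb=-1$, and let $U$ be a stabilization of $U_0$ in a small neighborhood $N(U_0)$.

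Perform contact $(-1)$-surgery on $L$, and the first surgery of part (1) on $U$. The surgery on $U$ inserts $m$ positive full twists, which unknots $L$. The slope on $L$ remains $0$, because $L$ and $U$ have linking number zero. So the result is $S^1\times S^2$.

The intersection form is $\langle0\rangle\oplus\langle-1\rangle^m$, and $c$ vanishes on the first summand. Hence the Euler class is zero, and \eqref{eq:d3} with $k=1$ gives $d_3=\frac12-2(m-1)$. For $m\ge2$ this differs from the value for the unique tight contact structure on $S^1\times S^2$. For $m=1$ the slope on $U$ equals $tb(U_0)$, so a Legendrian divide on $\partial N(U_0)$ bounds an overtwisted disk.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:S1S2}]
Let $A$ be the set consisting of the positive even integers and the odd integers that are at most $1$. By Lemma~\ref{Lem:build}(1), for $a\in A$ we can form the connected sum with $\xi_a$ by adding one split component to a surgery link. Since $H^2(\#^nS^1\times S^2)$ is torsion free, a $\mathrm{Spin}^c$ structure is determined by its Euler class.

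\textbf{Case 1}, the Euler class of $\xi$ is zero. Then $\xi$ is determined by the integer $\delta=d_3(\xi)-\frac n2$. Contact $(+1)$-surgery on $n$ split unknots with $tb=-1$ gives the tight contact structure, which has $\delta=0$.

If $\delta\in A$, add one component. If $\delta$ is even and non-positive, replace one of the unknots by the link of Lemma~\ref{Lem:build}(2). Both constructions use $n+1$ components. If $\delta$ is odd and greater than $1$, then $\delta-1$ and $1$ lie in $A$, so $n+2$ components suffice. Fewer do not suffice by Theorem~\ref{Thm:main}.

\textbf{Case 2}, the Euler class of $\xi$ is non-zero. Consider contact $j$-surgery on the unknot with $tb=-j$ and $rot=\pm(j-1)$, where $j\ge1$. By Lemma~\ref{Lem:normal}(3), these surgeries realize every even Euler class on $S^1\times S^2$. So some split $n$-component link gives a contact structure $\xi'$ in the $\mathrm{Spin}^c$ structure of $\xi$.

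Then $\xi$ is homotopic to $\xi'\#\xi_a$ for all $a$ in some residue class modulo the divisibility of the Euler class. This divisibility is positive, so the residue class contains an element $a$ of $A$. Both $\xi$ and $\xi'\#\xi_a$ are overtwisted, so they are isotopic. Thus $n+1$ components suffice.
\end{proof}

\subsection{Other manifolds}

\begin{proof}[Proof of Theorem~\ref{Thm:every}]
Suppose first that $M$ is a rational homology sphere. Put
$$\delta(\xi)=d_3(\xi)-d(M,\mathfrak s_\xi).$$
Formula \eqref{eq:d3} and Theorem~\ref{Thm:d}, applied to any surgery description, show that $\delta(\xi)$ is an integer.

Let $\xi$ be a contact structure that is not Stein fillable and has $\cs(M,\xi)\le1$. Then $\xi$ arises from a knot with positive contact coefficient, so $k=1$. By \eqref{eq:d3},
$$\delta(\xi)=\left(\frac{c^2-\sigma(X)}4-d(M,\mathfrak s_\xi)\right)-b^+(Q)+1.$$
If the slope is positive, then $b^+(Q)=1$, and $\delta(\xi)$ is even by Theorem~\ref{Thm:d}. If the slope is negative, then $X$ is negative definite, and $\delta(\xi)\le1$ by the same theorem. This proves the second assertion.

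For any $\xi$ we have $\delta(\xi\#\xi_j)=\delta(\xi)+j$. So infinitely many of the overtwisted contact structures $\xi\#\xi_j$ have $\cs\ge2$.

Now suppose that $b_1(M)\ge1$, and choose $\xi$ with zero Euler class. If $\xi\#\xi_j$ arises from a knot, then the slope is $0$ and the contact coefficient is an integer. Lemma~\ref{Lem:normal}(3) gives $c^2=\sigma(X)$, so $d_3(\xi\#\xi_j)=k-\frac12=\pm\frac12$. This holds for at most two values of $j$.

In all cases the contact structures obtained are distinguished by $d_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:integral}]
Put $p=|H_1(M)|$. Suppose that $\xi\#\xi_j$ arises by integral contact surgery on a link with one or two components. Its linking matrix $Q$ is integral, and $\det Q=\pm p$. By Lemma~\ref{Lem:normal}, there is an integral vector $v$ such that
$$4d_3(\xi)+4j+\kappa=v^TQ^{-1}v,\qquad \kappa=\sigma(Q)+4b^+(Q)-4k.$$
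Here $|\kappa|\le10$. Multiplying by $p$, we see that
$$N_\kappa(j):=p\left(4d_3(\xi)+\kappa\right)+4pj=\pm\,v^T\operatorname{adj}(Q)\,v$$
is an integer.

Let $P$ be the set of primes $\ell\equiv1\pmod4$ modulo which $p$ is a quadratic non-residue. Since $p$ is a positive non-square, $P$ contains all primes in some invertible residue class modulo $4p$. By Dirichlet's theorem, $\sum_{\ell\in P}\ell^{-1}$ diverges.

Let $\ell\in P$. Neither $p$ nor $-p$ is a square modulo $\ell$. So if $Q$ has size two, then $\operatorname{adj}(Q)$ is anisotropic modulo $\ell$. If $Q$ has size one, then $\operatorname{adj}(Q)=(1)$, and the same holds. Thus $\ell\mid N_\kappa(j)$ implies $v\equiv0\pmod\ell$, and hence $\ell^2\mid N_\kappa(j)$.

Fix $\kappa$. As $\ell\nmid4p$, this condition excludes $\ell-1$ residue classes of $j$ modulo $\ell^2$. By the Chinese remainder theorem, the integers $j$ that occur with this $\kappa$ have upper density at most
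$$\prod_{\ell\in P}\left(1-\frac{\ell-1}{\ell^2}\right)=0.$$
There are only finitely many values of $\kappa$, so the theorem follows.
\end{proof}

\begin{thebibliography}{DGS04}

\bibitem[Auc97]{Au} D. Auckly, \emph{Surgery numbers of 3-manifolds: a hyperbolic example}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, 1997.

\bibitem[CK24]{CK} R. Chatterjee and M. Kegel, \emph{Contact surgery numbers of $\Sigma(2,3,11)$ and $L(4m+3,4)$}, arXiv:2404.18177.

\bibitem[Col97]{Col} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997).

\bibitem[Con19]{Con} J. Conway, \emph{Transverse surgery on knots in contact 3-manifolds}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[DLM26]{DLM} A. Daemi, X. Liu and M. Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

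\bibitem[DY26]{DY} P. Deep and M. Yadav, \emph{Contact surgery numbers of the 3-torus}, arXiv:2607.25772.

\bibitem[DG04]{DG} F. Ding and H. Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem[DGS04]{DGS} F. Ding, H. Geiges and A. Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. 28 (2004).

\bibitem[Don87]{Do} S. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem[DK16]{DK} S. Durst and M. Kegel, \emph{Computing rotation and self-linking numbers in contact surgery diagrams}, Acta Math. Hungar. 150 (2016).

\bibitem[Eli89]{El} Y. Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989).

\bibitem[EKO23]{EKO} J. Etnyre, M. Kegel and S. Onaran, \emph{Contact surgery numbers}, J. Symplectic Geom. 21 (2023); arXiv:2201.00157.

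\bibitem[GK26]{GK} M. Golla and M. Kegel, \emph{Lens spaces that cannot be obtained by two integral surgeries}, arXiv:2610.16431.

\bibitem[Gom98]{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem[Hed08]{He} M. Hedden, \emph{Some remarks on cabling, contact structures, and complex curves}, Proceedings of G\"okova Geometry-Topology Conference 2007, 2008.

\bibitem[Hof93]{Hof} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).

\bibitem[Hon00]{Hon} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[KY]{KY} M. Kegel and M. Yozgyur, \emph{Contact surgery numbers of projective spaces}, preprint.

\bibitem[LZ26]{LZ} Y. Li and C. Zhang, \emph{Characterizing slopes for Legendrian knots}, arXiv:2608.06079.

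\bibitem[LS11]{LS} P. Lisca and A. Stipsicz, \emph{Contact surgery and transverse invariants}, J. Topol. 4 (2011).

\bibitem[OS03a]{OSd} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem[OS03b]{OStau} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003).

\bibitem[Pla04]{Pl} O. Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004).

\bibitem[TW75]{TW} W. Thurston and H. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975).

\bibitem[Tor00]{To} I. Torisu, \emph{Convex contact structures and fibered links in 3-manifolds}, Internat. Math. Res. Notices (2000).

\bibitem[Wen13]{We} C. Wendl, \emph{A hierarchy of local symplectic filling obstructions for contact 3-manifolds}, Duke Math. J. 162 (2013).

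\end{thebibliography}
\end{document}
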